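\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\ex{\mathrm{e}}
\def\imi{\mathrm{i}}
\def\ups{\upsilon}
\def\upss{\upsilon^{*}}
\def\pe{\mathsf{p}}
\def\eps{\varepsilon}
\def\Ind{\mathbf{1}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}
\def\Fr{\mathrm{Fr}}
\def\argmin{\operatornamewithlimits{argmin}}

\title{Expansions of all orders and the critical dimension\\ in high-dimensional SLS models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stochastically linear smooth (SLS) models with effective dimension $\pe$ and sample size $n$, Spokoiny (2024) obtained expansions and risk bounds which are informative for a low-dimensional target if $\pe^{3/2}\ll n$. He asked whether higher-order expansions can relax this condition. For analytic SLS models we prove:
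(1) Fisher and Wilks expansions of every order;
(2) a first-order Fisher expansion for a data-driven bias-corrected estimator under $\pe\ll n$, with no logarithmic factor and with only two moments of the score;
(3) the same expansion in logistic regression with an arbitrary fixed design, provided that the maximal leverage is at most $c/\log n$.
For balanced designs, the last result replaces $p^{2}\lesssim n$ by $p\log n\lesssim n$. It uses a bootstrap with complex weights.
Lower bounds show that the remainder in (2) is optimal, that the logarithm in (3) is necessary, and that the exponent $3/2$ cannot be improved under fourth-order smoothness alone.
\end{abstract}

\noindent\emph{AMS 2010 Subject Classification:} Primary 62F10, 62E17. Secondary 62J12.

\section{Introduction}

Let $L(\ups)$, $\ups\in\varUpsilon\subseteq\R^{p}$, be a negative (quasi) log-likelihood, possibly including a penalty. Put $f=\E L$ and
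\[
\tilde\ups=\argmin_{\ups}L(\ups),\qquad \upss=\argmin_{\ups}f(\ups),\qquad \F=\nabla^{2}f(\upss).
\]
Following \cite{Sp}, the model is called SLS if $f$ is smooth and convex and $\zeta=L-f$ is linear in $\ups$. Its effective dimension is $\pe=\tr\{\F^{-1}\Var(\nabla\zeta)\}$. Risk bounds and inference for a linear image $Q\upss$ follow once an estimator $\hat\ups$ satisfies the Fisher expansion
\begin{equation}\label{fisher}
Q(\hat\ups-\upss)\approx Q\xi,\qquad \xi=-\F^{-1}\nabla\zeta ,
\end{equation}
with an error that is small relative to $Q\xi$. We ask how large $\pe$ can be if \eqref{fisher} is to hold for every $Q$, including $Q$ of rank one.

\subsection{Earlier results}

For the MLE itself, \cite{Sp} proves \eqref{fisher} under $\pe^{2}\ll n$. Under fourth-order smoothness, that paper adds a quadratic term to the expansion and reaches $\pe^{3/2}\ll n$. The associated bias correction depends on unknown quantities, and higher orders are left open. Its results for logistic regression require $p^{2}\lesssim n$. The jackknife also reaches $p^{3/2}\ll n$ for i.i.d.\ data \cite{Lin}.

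For i.i.d.\ data, $Q\upss$ is a smooth functional of a mean. Under finite smoothness, the thresholds for efficient estimation of such functionals are powers $n^{\alpha}$ with $\alpha<1$; see \cite{Ne,KZ,KL,ZLZ}. The closest result to ours is due to Chang and Kuchibhotla \cite{CK}. For analytic functionals and under moment conditions only, they obtain efficiency when $\pe\log^{2}n\ll n$, and for a $d\times d$ precision matrix when $d\log^{2}n\ll n$. For bilinear forms in an inverse Gram matrix, the main theorem of \cite{Liu} assumes $d\log^{3}n\lesssim n$.

These results do not cover regression with a fixed design, where the observations have different means. The theory of \cite{SC} allows $p\asymp n$ in logistic regression, but for a Gaussian design. Estimating equations that are orthogonal to nuisance parameters to any chosen order are constructed in \cite{BJW}.

\subsection{Main steps of study}

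\paragraph{Expansions of all orders.}
Theorem~\ref{Texp} gives an explicit recursion for all terms of the Fisher and Wilks expansions, with a geometrically decreasing remainder. No independence is needed.

\paragraph{Bias correction under $\pe\ll n$.}
For independent observations with a common mean, Theorem~\ref{Tmain} and Corollary~\ref{Cmain} establish \eqref{fisher} with relative error $O(\sqrt{\pe/n})$. The estimator is the cross-fitted one of \cite{CK}, which builds on \cite{ZLZ,KL}. The new ingredient is a comparison of its variance with that of a polynomial in a \emph{complex} Gaussian vector. This removes the factor $\log^{2}n$, both for Euclidean metrics and for precision matrices.

\paragraph{Fixed design.}
Theorem~\ref{Tlogit} establishes \eqref{fisher} in logistic regression under a single condition on the leverages. The estimator averages roots of the likelihood equation with complex weights $w_i$ satisfying $\E w_i=1$ and $\E w_i^{k}=0$ for all $k\ge2$. Their law is a Riesz product. Similar variables serve in \cite{OOS} to extract the multilinear part of a polynomial, and removing bias by imaginary noise is an idea found in \cite{St}.

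\paragraph{Lower bounds.}
Theorems~\ref{Tlow} and \ref{Tlowlogit} show that both critical dimensions are sharp, and that no fixed order of smoothness suffices for $\pe\ll n$.

\medskip
Constants are not optimized, and we make no claim about computational cost. The letters $C,c$ denote positive constants, absolute unless stated otherwise. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices.

\section{Properties of the MLE for analytic SLS models}

\subsection{Basic conditions}

The first two conditions are those of \cite{Sp}.
\begin{description}
\item[$(\zeta)$] \emph{The function $\zeta=L-f$ is linear, and $V^{2}=\Var(\nabla\zeta)$ is finite.}
\item[$(\mathcal C)$] \emph{The function $f$ is convex on an open convex set $\varUpsilon\ni\upss$, and $\F>0$.}
\end{description}
Locality is measured by a norm $\|\cdot\|_{\circ}$ on $\C^{p}$ which is invariant under complex conjugation. The same symbol denotes the induced operator norm.
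\begin{description}
\item[$(\mathcal A)$] \emph{The real points of the ball $\{\upss+u\colon\|u\|_{\circ}<1\}$ lie in $\varUpsilon$, the function $f$ extends holomorphically to this ball, and there}
\[
\|\F^{-1}\nabla^{2}f(\upss+u)-I\|_{\circ}\le 1/4 .
\]
\end{description}
To relate this to the conditions of \cite{Sp}, let $0<D^{2}\le\F$. Suppose that $f(\upss+u)$ equals its Taylor series for $\tau\|Du\|<1$, and that
\[
|\langle\nabla^{k}f(\upss),u^{\otimes k}\rangle|\le(k-2)!\,\tau^{k-2}\|Du\|^{k},\qquad k\ge3,\quad u\in\R^{p}.
\]
Typically $\tau\asymp n^{-1/2}$. By Banach's theorem on symmetric forms, the same bound holds for $k$ different real arguments. Complex arguments cost a factor $2^{k/2}$. Hence
\[
\|D^{-1}\{\nabla^{2}f(\upss+u)-\F\}D^{-1}\|\le2\sum_{j\ge1}(\sqrt2\,\tau\|Du\|)^{j},
\]
and $(\mathcal A)$ holds with $\|u\|_{\circ}=13\tau\|Du\|$.

\subsection{Fisher and Wilks expansions of arbitrary order}

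Define homogeneous polynomial maps by $U_{1}(z)=z$ and
\begin{equation}\label{rec}
U_{k}(z)=-\sum_{j=2}^{k}\frac1{j!}\sum_{\substack{k_{1}+\dots+k_{j}=k\\ k_1,\dots,k_j\ge1}}
\F^{-1}\bigl\langle\nabla^{j+1}f(\upss),U_{k_{1}}(z)\otimes\dots\otimes U_{k_{j}}(z)\bigr\rangle .
\end{equation}
The fourth-order approximation of \cite{Sp} is $U_{1}(\xi)+U_{2}(\xi)$.

\begin{theorem}\label{Texp}
Assume $(\zeta)$, $(\mathcal C)$, $(\mathcal A)$, and put $\theta=\frac43\|\xi\|_{\circ}$. On the event $\{\theta\le1/2\}$, for every $m\ge1$,
\begin{align*}
\Bigl\|\F^{1/2}\Bigl(\tilde\ups-\upss-\sum_{k=1}^{m}U_{k}(\xi)\Bigr)\Bigr\|&\le\theta^{m}\,\|\F^{1/2}\xi\|,\\
\Bigl|L(\tilde\ups)-L(\upss)+\sum_{k=1}^{m}\frac{\langle\F\xi,U_{k}(\xi)\rangle}{k+1}\Bigr|&\le\theta^{m}\,\|\F^{1/2}\xi\|^{2}.
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{Apert}. If $\theta\asymp\sqrt{\pe/n}$, the first remainder is small under $\pe^{1+1/m}\ll n$. With $m\asymp\log n$, it is small as soon as $\pe\le cn$. The terms $U_k(\xi)$ are not observable, so the next step is to remove their effect using the data.

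\subsection{Bias correction and risk bounds}

\begin{description}
\item[$(\mathcal I)$] \emph{$L(\ups)=\sum_{i=1}^{n}\{\phi(\ups)-\langle X_{i},\ups\rangle\}$, where $\phi$ is known, $n=2N$, and the $X_{i}$ are independent with a common mean $\mu$ and finite second moments.}
\end{description}
This implies $(\zeta)$. The model may be misspecified. A penalty may be included in $\phi$, in which case $\upss$ is the penalized target.

Let $g(x)=\argmin_{\ups}\{\phi(\ups)-\langle x,\ups\rangle\}$, so that $\upss=g(\mu)$. Split the indices into halves $I_{1},I_{2}$. Let $\check\mu_{j}$ be a pilot estimator of $\mu$ based on $I_{j}$; the default is the mean over $I_j$. With $(N)_{k}=N!/(N-k)!$ and $1\le m\le N$, define $\hat\ups=(\hat\ups_{1}+\hat\ups_{2})/2$, where
\begin{equation}\label{est}
\hat\ups_{j}=g(\check\mu_{j})+\sum_{k=1}^{m}\frac{1}{k!\,(N)_{k}}
\sum_{\substack{i_{1},\dots,i_{k}\notin I_{j}\\ \text{distinct}}}
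\bigl\langle\nabla^{k}g(\check\mu_{j}),(X_{i_{1}}-\check\mu_{j})\otimes\dots\otimes(X_{i_{k}}-\check\mu_{j})\bigr\rangle .
\end{equation}
Set $\hat\ups=0$ if this is undefined. The pilots enter our bound through $z_{j}=n\F^{-1}(\check\mu_{j}-\mu)$ and
\[
\Omega=\Bigl\{\max_{j}\|z_{j}\|_{\circ}\le\tfrac18\Bigr\},\qquad
\mathtt r^{2}=\max_{j}\E\bigl\{\|\F^{1/2}z_{j}\|^{2}\Ind(\|z_{j}\|_{\circ}\le\tfrac18)\bigr\}.
\]
Let $\Sigma=\Var(\xi)$ and $\Gamma=\Sigma^{1/2}(\gamma_{1}+\imi\gamma_{2})/\sqrt2$, with $\gamma_{1},\gamma_{2}$ independent standard normal vectors. Let $\mathcal K$ be the space of complex matrices $K$ with $(\F K)^{\top}=\F K$. Define
\[
\omega_{m}=\bigl(\E\|\Gamma\|_{\circ}^{2m}\bigr)^{1/(2m)},\qquad
\sigma_{Q}=\sup\bigl\{\|QK\Sigma^{1/2}\|_{\Fr}\colon K\in\mathcal K,\ \|K\|_{\circ}\le1\bigr\}.
\]
With $\lambda=\|\F^{-1/2}V^{2}\F^{-1/2}\|$, Lemma~\ref{Lsym} gives
\begin{equation}\label{sigmaQ}
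\sigma_{Q}^{2}\le4\min\bigl\{\lambda\|Q\F^{-1/2}\|_{\Fr}^{2},\ \pe\,\|Q\F^{-1/2}\|^{2}\bigr\}.
\end{equation}
In particular, $\sigma_{Q}^{2}\le4\,\E\|Q\xi\|^{2}$ if $V^{2}=\F$.

\begin{theorem}\label{Tmain}
Assume $(\mathcal C)$, $(\mathcal A)$, $(\mathcal I)$, and $\omega_{m}\le1/90$. Then for every linear mapping $Q$,
\begin{equation}\label{main}
\E^{1/2}\bigl\{\|Q(\hat\ups-\upss-\xi)\|^{2}\Ind_{\Omega}\bigr\}
\le14\,(\omega_{1}+2^{-m})\,\sigma_{Q}+2^{-m}\,\mathtt r\,\|Q\F^{-1/2}\| .
\end{equation}
Consequently, if $\mathcal R_{Q}=\E\{\|Q\xi\|^{2}\Ind_{\Omega}\}$ and the right-hand side equals $\alpha_{Q}\mathcal R_{Q}^{1/2}$ with $\alpha_{Q}<1$, then
\[
(1-\alpha_{Q})^{2}\mathcal R_{Q}\le\E\bigl\{\|Q(\hat\ups-\upss)\|^{2}\Ind_{\Omega}\bigr\}\le(1+\alpha_{Q})^{2}\mathcal R_{Q}.
\]
\end{theorem}

\begin{proof}
Let $U$ and $K=\nabla U-I$ be as in Lemma~\ref{Linv}. Then $g(x)=\upss+U(n\F^{-1}(x-\mu))$ whenever the argument is in the domain of $U$. Put $\eta_{i}=n\F^{-1}(X_{i}-\mu)$, so that $\xi=n^{-1}\sum_{i}\eta_{i}$.

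Condition on the first half of the sample, and suppose $\|z_{1}\|_{\circ}\le1/8$. Let $P$ be the Taylor polynomial of degree $m$ of $U(z)-z$ at $z_{1}$, and let $\hat P$ be its polar form; see Appendix~\ref{AU}. Then \eqref{est} reads
\begin{equation}\label{dec}
\hat\ups_{1}-\upss=\frac1N\sum_{i\in I_{2}}\eta_{i}+\hat P(\eta_{i},\,i\in I_{2}).
\end{equation}

The Jacobian $\nabla P$ is the Taylor polynomial of degree $m-1$ of $K$ at $z_1$, so it takes values in $\mathcal K$. We have $\|K\|_{\circ}\le1/3$ on the ball of radius $5/8$ around $z_{1}$. By Cauchy's inequality, the Taylor term of degree $k$ has norm at most $\frac13(\frac85\|z-z_{1}\|_{\circ})^{k}$, for all $z\in\C^{p}$.

If $\|z\|_{\circ}\le1/8$, summing over $k\ge m$ gives $\|\nabla P(z)-K(z)\|_{\circ}\le2^{-m}$. If $\|z\|_{\circ}>1/8$, then $\|z-z_{1}\|_{\circ}\le2\|z\|_{\circ}$, and summing over $k<m$ gives $\|\nabla P(z)\|_{\circ}\le(8\|z\|_{\circ})^{m}$. Therefore
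\begin{equation}\label{gradP}
\|\nabla P(z)\|_{\circ}\le\tfrac49\|z\|_{\circ}+2^{-m}+(8\|z\|_{\circ})^{m},\qquad z\in\C^{p}.
\end{equation}
On the segment $[0,z_{1}]$, the same summation gives $\|\nabla P-K\|_{\circ}\le\frac{5}{12}5^{-m}$. Since $U(0)=0$, we have $P(0)=\int_{0}^{1}(K-\nabla P)(tz_{1})\,z_{1}\,dt$. Lemma~\ref{Lsym} yields
\begin{equation}\label{P0}
\|\F^{1/2}P(0)\|\le2^{-m}\|\F^{1/2}z_{1}\| .
\end{equation}

As $N^{-2}\sum_{i\in I_{2}}\Var(\eta_{i})\le4\Sigma$, Lemma~\ref{Lfock} applies to each coordinate of $QP$ with $Z=2\ex\Gamma$. Together with \eqref{gradP}, it gives
\[
\E^{1/2}\|Q\hat P\|^{2}\le\|QP(0)\|+2\ex\,\sigma_{Q}\Bigl\{\frac{8\ex}{9}\,\omega_{1}+2^{-m}+(16\ex\,\omega_{m})^{m}\Bigr\}.
\]
Since $16\ex\,\omega_{m}\le1/2$, the last term is at most $14(\omega_{1}+2^{-m})\sigma_{Q}$. Insert \eqref{P0} and integrate over the first half. The same bound holds for $\hat\ups_{2}$, and the two linear terms in \eqref{dec} average to $\xi$. This proves \eqref{main}. The risk bound follows by the triangle inequality.
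\end{proof}

\subsection{Effective and critical dimension}

\begin{corollary}\label{Cmain}
Assume $(\mathcal C)$, $(\mathcal I)$, and $(\mathcal A)$ with $\|u\|_{\circ}=\tau\|Du\|$. Let $D^{2}\le\F$, $\tau^{2}\le C_{0}/n$ and $V^{2}\le C_{0}\F$. Use the default pilots and $m=\lceil\log_{2}n\rceil$. If $1\le\pe\le cn$, then $\P(\Omega^{c})\le C\pe/n$ and, for every $Q$,
\[
\E\bigl\{\|Q(\hat\ups-\upss-\xi)\|^{2}\Ind_{\Omega}\bigr\}
\le\frac{C\pe}{n}\,\min\bigl\{\|Q\F^{-1/2}\|_{\Fr}^{2},\ \pe\,\|Q\F^{-1/2}\|^{2}\bigr\}.
\]
Here $c$ and $C$ depend on $C_{0}$ only.
\end{corollary}

\begin{proof}
The variable $\|\F^{1/2}\Gamma\|^{2}$ is a weighted sum of independent standard exponential variables. Its $k$th cumulant is at most $(k-1)!\,\pe\lambda^{k-1}$. These bounds are the cumulants of a gamma law with $m$th moment $\prod_{j=0}^{m-1}(\pe+j\lambda)$. Hence $\omega_{1}^{2}\le\tau^{2}\pe$ and $\omega_{m}^{2}\le\tau^{2}(\pe+m\lambda)$. The latter is small, because $\pe/n\le c$ and $n\ge1/c$. Also $\Var(z_{j})\le4\Sigma$, so $\mathtt r^{2}\le4\pe$ and, by Markov's inequality, $\P(\Omega^{c})\le512\tau^{2}\pe$. Now use \eqref{sigmaQ} and \eqref{main}.
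\end{proof}

For a correctly specified model, every linear functional is thus estimated at the parametric rate if $\pe\le cn$, and with the efficient linear term if $\pe\ll n$.

For the converse, take $L(\ups)=\Phi(\ups)-\langle S,\ups\rangle$, where $\ups=(t,x)\in\R\times\R^{p}$ and $S\sim\mathcal N(s,I)$ with $s$ unknown. This is $(\mathcal I)$ with $\phi=\Phi/n$ and $X_{i}\sim\mathcal N(s/n,I/n)$. Write $t^{*}$, $\xi_{0}$ and $S_0$ for the first coordinates of $\upss$, $\xi$ and $S$.

\begin{theorem}\label{Tlow}
Let $p_{0}\le p\le n$, where $p_{0}$ is an absolute constant.
\begin{enumerate}
\item[(a)] There are a convex $\Phi$ and a set of values of $s$ on which $I/2\le\F\le2I$ and $(\mathcal A)$ holds with $\|u\|_{\circ}=Cn^{-1/2}\|u\|$, such that every estimator $\hat t$ satisfies
\[
\sup_{s}\P\bigl(|\hat t-t^{*}-\xi_{0}|\ge\tfrac16\sqrt{p/n}\bigr)\ge1/4 .
\]
\item[(b)] For each $k\ge2$ there is a function $\Phi$ with $I/2\le\nabla^{2}\Phi\le2I$ and $\|\nabla^{j}\Phi\|\le n^{1-j/2}$ everywhere for $3\le j\le k+1$, such that every estimator $\hat t$ satisfies
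\[
\sup_{s}\P\bigl(|\hat t-t^{*}|\ge c_{k}\,p^{k/2}n^{-(k-1)/2}\bigr)\ge1/4 ,
\]
where $c_k>0$ depends on $k$ only.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{Alow}. By (a), the remainder in Corollary~\ref{Cmain} has the optimal order, and $\pe\ll n$ is necessary for \eqref{fisher}. By (b) with $k=3$, no estimator improves on $\pe^{3/2}\ll n$ under the fourth-order conditions of \cite{Sp} alone.

\section{Examples of parametric models}

\subsection{Log-density estimation}

Consider densities $\exp\{\langle\Psi(\cdot),\ups\rangle-\phi_{0}(\ups)\}$ and an i.i.d.\ sample, with an optional quadratic penalty. Condition $(\mathcal I)$ holds, with $X_{i}$ the value of $\Psi$ at the $i$th observation. Let $H=\nabla^{2}\phi_{0}(\upss)>0$. As in \cite{Sp}, assume that for real $u$ with $\|H^{1/2}u\|\le2\varrho$ we have $\upss+u\in\varUpsilon$ and
\[
M(u)=E_{\upss}\exp\langle\Psi-E_{\upss}\Psi,u\rangle\le C_{\varrho}.
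\]
Then $M$ is holomorphic and bounded by $C_{\varrho}$ on the corresponding complex ball. By the Schwarz lemma, $|M-1|\le1/2$ on a smaller ball, so $\log M$ is holomorphic and bounded there. Cauchy's inequality and the Schwarz lemma give
\[
\|H^{-1/2}\nabla^{2}\phi_{0}(\upss+u)H^{-1/2}-I\|\le C\|H^{1/2}u\|\quad\text{for }\|H^{1/2}u\|\le c,
\]
with $c,C$ depending on $\varrho$ and $C_{\varrho}$ only. So $(\mathcal A)$ holds with $D^{2}=nH$ and $\tau=Cn^{-1/2}$. If $V^{2}\le C_{0}\F$, Corollary~\ref{Cmain} applies. Thus analyticity is not an additional assumption in this model.

\subsection{Precision matrix estimation}

Let $x_{i}\in\R^{d}$ be i.i.d.\ with $\E x_{i}x_{i}^{\top}=A>0$ and $\E\langle a,x_{i}\rangle^{4}\le\kappa(a^{\top}Aa)^{2}$ for all $a$. Take $\phi(\ups)=-\log\det\ups$ and $X_{i}=-x_{i}x_{i}^{\top}$, so that $\upss=A^{-1}$. For the analysis, change coordinates so that $A=I$.

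The operator $\F^{-1}\nabla^{2}f(I+u)$ maps $v$ to $(I+u)^{-1}v(I+u)^{-1}$. Since $0.9^{-2}-1<1/4$, condition $(\mathcal A)$ holds with $\|u\|_{\circ}=10\|u\|$, a multiple of the spectral norm. For complex unit vectors $a,b$ we have $\E|a^{\top}\xi b|^{2}\le\kappa/n$. A $1/4$-net of the real sphere with $9^{d}$ points and the Gaussian tail bound therefore give $\omega_{m}^{2}\le C\kappa(d+m)/n$.

Let $Q\ups=a^{\top}\ups b$ with unit $a,b$. If $\|K\|_{\circ}\le1$, the functional $QK$ has norm at most one with respect to the spectral norm. It is therefore a convex combination of functionals $v\mapsto a_{1}^{\top}vb_{1}$ with complex unit $a_{1},b_{1}$. Hence $\sigma_{Q}^{2}\le\kappa/n$. Also $\mathtt r\|Q\F^{-1/2}\|\le\sqrt d$. With $m=2\lceil\log_{2}n\rceil$ and $\kappa(d+\log n)\le cn$, Theorem~\ref{Tmain} yields
\[
n\,\E\bigl\{|a^{\top}(\hat\ups-\upss-\xi)b|^{2}\Ind_{\Omega}\bigr\}\le C\kappa^{2}\,\frac{d+\log n}{n}.
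\]

In the original coordinates, $\Omega$ requires $\|A^{-1/2}\check A_{j}A^{-1/2}-I\|\le1/80$ for both pilots $\check A_j=-\check\mu_j$. The estimator of \cite{OR} satisfies $\|\check A_j-A\|\le C_{\kappa}\|A\|\sqrt{(d+\mathtt x)/N}$ with probability at least $1-\ex^{-\mathtt x}$, if $N\ge C_{\kappa}(d+\mathtt x)$. So for bounded $\kappa$ and a bounded condition number of $A$, the expansion holds with error $o_{\P}(n^{-1/2})$ whenever $d\ll n$.

\subsection{Logistic regression with a fixed design}

Let $\Psi_{1},\dots,\Psi_{n}\in\R^{p}$ be deterministic, $n\ge2$, and let $\phi(t)=\log(1+\ex^{t})$. The labels $Y_{i}\in\{0,1\}$ are independent with $\E Y_{i}=\phi'(\Psi_{i}^{\top}\upss)$. No penalty is used. Put
\[
W_{i}=\phi''(\Psi_{i}^{\top}\upss),\qquad \F=\sum_{i}W_{i}\Psi_{i}\Psi_{i}^{\top},\qquad
\delta=\max_{i}\|\F^{-1/2}\Psi_{i}\|,\qquad \|u\|_{\circ}=\max_{i}|\Psi_{i}^{\top}u| .
\]
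The results of \cite{Sp} require $\delta^{2}p\le c$. For balanced designs, $\delta^{2}\asymp p/n$.

Let $w_{i}=3\ex^{\imi\vartheta_{i}}$, where the $\vartheta_{i}$ are independent of each other and of the data, with density $(1+\frac23\cos\vartheta)/(2\pi)$ on $[0,2\pi]$. Then $\E w_{i}=1$ and $\E w_{i}^{k}=0$ for $k\ge2$. Hence
\begin{equation}\label{riesz}
\E h(w_{i})=h(0)+h'(0)
\end{equation}
for every $h$ holomorphic on $\{|w|<3\}$ and continuous on its closure. Write $\P_{w},\E_{w}$ for integration over the weights. A \emph{root} is a solution $z\in\C^{p}$ of
\[
\sum_{i=1}^{n}w_{i}\Psi_{i}\bigl\{\phi'(\Psi_{i}^{\top}z)-Y_{i}\bigr\}=0 .
\]
Roots need not be unique. With a small absolute constant $\rho$, the estimator is defined as follows.
\begin{enumerate}
\item Call $\ups\in\R^{p}$ \emph{admissible} if, with $\P_{w}$-probability at least $0.95$, there is a root $z$ with $\|z-\ups\|_{\circ}\le\rho$. Let $\check\ups$ be the first admissible point in a fixed enumeration of $\mathbb Q^{p}$, or zero if there is none.
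\item If exactly one root satisfies $\|z-\check\ups\|_{\circ}\le3\rho$, call it $\tilde\ups_{w}$. Otherwise set $\tilde\ups_{w}=\check\ups$.
\item Define $\hat\ups=\Re\E_{w}\tilde\ups_{w}$.
\end{enumerate}

\begin{theorem}\label{Tlogit}
There are absolute constants $\rho,c,c_{1},C>0$ with the following property. If $\delta^{2}\log n\le c$, then there is an event $\Omega$ with $\P(\Omega^{c})\le40\exp(-c_{1}/\delta^{2})\le 40n^{-10}$ such that, for every linear mapping $Q$,
\[
\E\bigl\{\|Q(\hat\ups-\upss-\xi)\|^{2}\Ind_{\Omega}\bigr\}\le C\delta^{2}\tr(Q\F^{-1}Q^{\top})=C\delta^{2}\,\E\|Q\xi\|^{2}.
\]
\end{theorem}

The proof is in Appendix~\ref{Alogit}. Nothing else is assumed about the design or about $\upss$. For $a\neq0$, the Lyapunov ratio of the sum $a^{\top}\xi$ is at most $\delta$. By the Berry--Esseen and Markov inequalities, the law of $a^{\top}(\hat\ups-\upss)/(a^{\top}\F^{-1}a)^{1/2}$ is within $C\delta^{2/3}$ of $\mathcal N(0,1)$ in the Kolmogorov distance.

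The logarithm cannot be removed. Consider the design in which each of the $p$ coordinate vectors is repeated $T$ times, so that $n=pT$. Let $\upss\in[0,\log3]^{p}$ and $Q\ups=p^{-1}\sum_{j}\ups_{j}$. Then $\delta^{2}\le16/(3T)$ and $\E|Q\xi|^{2}\le16/(3n)$.

\begin{theorem}\label{Tlowlogit}
In this model, let $T$ be even with $2\le T\le(\log p)/16$. Then every estimator $\hat t$ satisfies
\[
\sup_{\upss}\P\bigl(|\hat t-Q\upss|\ge p^{-1/4}/4\bigr)\ge1/4 .
\]
\end{theorem}

The proof is in Appendix~\ref{Alow}. For the largest such $T$ we have $\delta^{2}\log n\le C$, and yet the error is at least $n^{-1/4}/4$. So, in the worst case over balanced fixed designs, the critical dimension is of exact order $n/\log n$.

\appendix

\section{Analytic perturbed optimization}\label{Apert}

\begin{lemma}\label{Lsym}
If $K\in\mathcal K$, then $\|\F^{1/2}K\F^{-1/2}\|\le2\|K\|_{\circ}$.
\end{lemma}

\begin{proof}
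Write $K=K_{1}+\imi K_{2}$ with $K_{j}$ real. Invariance under conjugation gives $\|K_{j}\|_{\circ}\le\|K\|_{\circ}$. The matrix $\F^{1/2}K_{j}\F^{-1/2}$ is real symmetric. Its norm is thus the spectral radius of $K_{j}$, which is at most $\|K_{j}\|_{\circ}$.
\end{proof}

\begin{lemma}\label{Linv}
Assume $(\mathcal C)$ and $(\mathcal A)$. There is a holomorphic map $U$ on $\{\|z\|_{\circ}<3/4\}$ with $U(0)=0$ and $\nabla f(\upss+U(z))=\F z$. For real $z$, the point $\upss+U(z)$ is the unique minimizer of $f-\langle\F z,\cdot\rangle$. The matrix $K(z)=\nabla U(z)-I$ lies in $\mathcal K$ and satisfies $\|K(z)\|_{\circ}\le\frac49\|z\|_{\circ}\le\frac13$.
\end{lemma}

\begin{proof}
By $(\mathcal A)$, the map $u\mapsto z+u-\F^{-1}\nabla f(\upss+u)$ is a $1/4$-contraction of the ball $\{\|u\|_{\circ}\le\frac43\|z\|_{\circ}\}$ into itself. Its fixed point $U(z)$ is holomorphic by the implicit function theorem, and it is real for real $z$. In that case the Hessian of $f$ at $\upss+U(z)$ is positive definite by Lemma~\ref{Lsym}, so convexity gives the unique minimum. Next, $\nabla U=\{\nabla^{2}f(\upss+U)\}^{-1}\F$. Hence $K\in\mathcal K$, and the Neumann series gives $\|K\|_{\circ}\le1/3$. Since $K(0)=0$, the Schwarz lemma completes the proof.
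\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texp}]
Lemma~\ref{Linv} gives $\tilde\ups-\upss=U(\xi)$. Comparing degrees in $\nabla f(\upss+U(z))=\F z$ shows that the homogeneous terms of $U$ obey \eqref{rec}. Let $K_{k}$ be the term of degree $k\ge1$ of $K$. Euler's identity gives $U_{k+1}(\xi)=K_{k}(\xi)\xi/(k+1)$, and Cauchy's inequality gives $\|K_{k}(\xi)\|_{\circ}\le\theta^{k}/3$. By Lemma~\ref{Lsym},
\[
\|\F^{1/2}U_{k+1}(\xi)\|\le\tfrac13\theta^{k}\|\F^{1/2}\xi\| .
\]
Summing over $k\ge m$ proves the first bound. The function $t\mapsto f(\upss+U(t\xi))-t\langle\F\xi,U(t\xi)\rangle$ has derivative $-\langle\F\xi,U(t\xi)\rangle$. Integrating over $[0,1]$ gives $L(\tilde\ups)-L(\upss)=-\sum_{k\ge1}\langle\F\xi,U_{k}(\xi)\rangle/(k+1)$, and the second bound follows.
\end{proof}

\section{A Gaussian bound for polynomial $U$-statistics}\label{AU}

Let $P(z)=\sum_{k\le N}\langle A_{k},z^{\otimes k}\rangle$, with real symmetric tensors $A_{k}$. Its \emph{polar form} is
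\begin{equation}\label{polar}
\hat P(\eta_{1},\dots,\eta_{N})=\sum_{k}\frac1{(N)_{k}}\sum_{i_{1},\dots,i_{k}\text{ distinct}}\langle A_{k},\eta_{i_{1}}\otimes\dots\otimes\eta_{i_{k}}\rangle .
\end{equation}
This is the unique symmetric function, affine in each argument, with $\hat P(z,\dots,z)=P(z)$. In particular, it does not depend on the point at which $P$ is expanded, and it commutes with affine changes of variables.

\begin{lemma}\label{Lfock}
Let $\eta_{1},\dots,\eta_{N}$ be independent and centered, and let $S\ge\ex^{2}N^{-2}\sum_{i}\Var(\eta_{i})$. With $Z=S^{1/2}(\gamma_{1}+\imi\gamma_{2})/\sqrt2$,
\[
\E\,\hat P(\eta_{1},\dots,\eta_{N})^{2}\le\E|P(Z)|^{2}\le P(0)^{2}+\E\|S^{1/2}\nabla P(Z)\|^{2}.
\]
\end{lemma}

\begin{proof}
Summands of \eqref{polar} with different index sets are orthogonal. So the term of order $k$ has second moment
\[
\frac{k!}{(N)_{k}^{2}}\sum_{i_{1},\dots,i_{k}\text{ distinct}}\bigl\langle A_{k},\{\Var(\eta_{i_{1}})\otimes\dots\otimes\Var(\eta_{i_{k}})\}A_{k}\bigr\rangle .
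\]
Adding the tuples with repeated indices only increases the sum. Also $(N)_{k}^{1/k}\ge(N!)^{1/N}\ge N/\ex$. The second moment is therefore at most $a_{k}=k!\langle A_{k},S^{\otimes k}A_{k}\rangle$.

For a standard complex Gaussian vector, the monomials $z^{\alpha}$ are orthogonal with squared norm $\alpha!$. This is the classical isometry of Bargmann \cite{Ba}. It gives $\E|P(Z)|^{2}=\sum_{k}a_{k}$ and $\E\|S^{1/2}\nabla P(Z)\|^{2}=\sum_{k}k\,a_{k}$.
\end{proof}

\section{Complex weights. Proof of Theorem~\ref{Tlogit}}\label{Alogit}

We switch on the noise one observation at a time. A small mean of the root, combined with concentration, keeps all linear predictors in the region where the equation is holomorphic. There, \eqref{riesz} shows that the next observation does not change the mean.

\subsection{Notation and tools}

We choose $\rho$ small, then $c_{1}$ small depending on $\rho$, and put $c=c_{1}/10$. The constants $C$ do not depend on $\rho$ or $c_{1}$. Set
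\[
q=c_{1}/\delta^{2}\ge10\log n,\qquad x_{i}=\F^{-1/2}\Psi_{i},\qquad\eps_{i}=Y_{i}-\E Y_{i}.
\]
Then $\|x_{i}\|\le\delta$, $W_{i}\le1/4$, $\sum_{i}W_{i}x_{i}x_{i}^{\top}=I$ and $\F^{1/2}\xi=\sum_{i}\eps_{i}x_{i}$. Taking the trace gives $1\le p\le n\delta^{2}/4$, so $n$ is large and $\delta^{2}\ge 4/n$. For $u\in\C^{p}$ and $r_{i}\in\C$,
\begin{equation}\label{frame}
\sum_{i}W_{i}|x_{i}^{\top}u|^{2}=\|u\|^{2},\qquad\Bigl\|\sum_{i}W_{i}r_{i}x_{i}\Bigr\|^{2}\le\sum_{i}W_{i}|r_{i}|^{2}.
\end{equation}
We view $\C^{p}$ as a real space with scalar product $(a,u)=\Re\bar a^{\top}u$. Real derivatives are denoted by $\mathrm D$, and real adjoints by $\dagger$.

We use three known inequalities. In the last two, $\ell\ge2$.
\begin{enumerate}
\item[(T1)] \cite{Tr} If $Z_{i}$ are independent centered $p\times p$ matrices, and $\|Z_{i}\|$, $\|\sum\E Z_{i}Z_{i}^{*}\|$, $\|\sum\E Z_{i}^{*}Z_{i}\|$ are all at most $b$, then $\P(\|\sum Z_{i}\|>t)\le2p\exp\{-\min(t,t^{2})/(3b)\}$.
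\item[(T2)] \cite{Pi} A Lipschitz function $h$ of a standard Gaussian vector satisfies $\|h-\E h\|_{L_\ell}\le C\sqrt\ell\,\|\nabla h\|_{L_\ell}$.
\item[(T3)] \cite{BBLM} Let $Z$ be a function of independent variables, let $Z_{i}'$ be its value after resampling the $i$th one, and let $\E'$ integrate over the resampling. Then $\|Z-\E Z\|_{L_\ell}\le C\sqrt\ell\,\|\{\sum_{i}\E'(Z-Z_{i}')^{2}\}^{1/2}\|_{L_\ell}$.
\end{enumerate}
Define $M_{w}=\sum_{i}w_{i}W_{i}x_{i}x_{i}^{\top}$ and $\nu=\|\sum_{i}|\eps_{i}|x_{i}x_{i}^{\top}\|$. Since $\E|\eps_{i}|=2W_{i}$, (T1) with $b=C\delta^{2}$ gives
\begin{equation}\label{mb}
\P(\|M_{w}-I\|>1/8)\le\ex^{-q},\qquad\P(\nu>2+t)\le\ex^{-qt},\quad t\ge1 .
\end{equation}
In particular, $\|\nu\|_{L_q}\le C$ and $\E\nu\Ind(\nu>3)\le4\ex^{-q}$.

For real $y$, we have $\phi''(y+t)/\phi''(y)=\{\cosh\frac t2+\tanh\frac y2\sinh\frac t2\}^{-2}$. This ratio lies in $[\ex^{-|t|},\ex^{|t|}]$ for real $t$, and
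\begin{equation}\label{ratio}
|\phi''(y+t)/\phi''(y)-1|\le C|t|,\qquad t\in\C,\ |t|\le1 .
\end{equation}

\subsection{A truncated equation}

Fix a smooth function $\chi$ equal to $1$ on $[0,6]$ and to $0$ on $[7,\infty)$. For $t\in\C$, put
\[
R_{i}(t)=\chi(|t|/\rho)\Bigl\{\frac{\phi'(\Psi_{i}^{\top}\upss+t)-\phi'(\Psi_{i}^{\top}\upss)}{W_{i}}-t\Bigr\},
\]
with $R_i(t)=0$ for $|t|\ge7\rho$. By \eqref{ratio} and Cauchy's inequality, $|R_{i}(t)|\le C|t|$, $\|\mathrm DR_{i}(t)\|\le C\min(|t|,\rho)$ and $\|\mathrm D^{2}R_{i}(t)\|\le C$. Define
\[
H_{w}(u)=M_{w}u+\sum_{j}w_{j}W_{j}R_{j}(x_{j}^{\top}u)\,x_{j}.
\]
If $\max_{j}|x_{j}^{\top}u|\le6\rho$, then $\upss+\F^{-1/2}u$ is a root exactly when $H_{w}(u)=\sum_{i}w_{i}\eps_{i}x_{i}$.

Consider the compact convex set $\mathcal W=\{w\in\C^{n}\colon\max_i|w_{i}|\le3,\ \|M_{w}-I\|\le1/4\}$. For $w\in\mathcal W$, \eqref{frame} gives $\|\mathrm DH_{w}-I\|\le1/4+C\rho\le1/2$ everywhere. So $H_{w}$ is a diffeomorphism of $\C^{p}$ with a $2$-Lipschitz inverse. Let $w'$ be the Euclidean projection of $w$ onto $\mathcal W$. For $0\le k\le n$, define
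\[
s_{k}=\sum_{i\le k}w_{i}'\eps_{i}x_{i},\qquad u_{k}=H_{w'}^{-1}(s_{k}),\qquad T_{k}=\max_{j}|x_{j}^{\top}u_{k}| .
\]
Then $u_{0}=0$, $\|u_{k}-u_{k-1}\|\le6\delta$ and $\|u_{k}\|\le n$.

\begin{lemma}\label{Lflip}
Fix $k$ and a unit vector $a\in\C^p$. Let $J=\mathrm DH_{w'}(u_{k})$ and $b=(J^{-1})^{\dagger}a$. For $i\le k$, let $\Delta_{i}$ be the change of $u_{k}$ when $Y_{i}$ is replaced by $1-Y_{i}$. Then
\[
\sum_{i\le k}|\eps_{i}|(a,\Delta_{i})^{2}\le C\nu,\qquad
\sum_{i\le k}|\eps_{i}|\bigl\{(a,\Delta_{i})-(1-2Y_{i})(b,w_{i}'x_{i})\bigr\}^{2}\le C\delta^{4}\nu .
\]
\end{lemma}

\begin{proof}
We have $\|b\|\le2$ and $\|\Delta_{i}\|\le6\delta$. By Taylor's formula,
\[
(1-2Y_{i})w_{i}'x_{i}=J\Delta_{i}+\sum_{j}w_{j}'W_{j}r_{ij}x_{j},\qquad|r_{ij}|\le C|x_{j}^{\top}\Delta_{i}|^{2}.
\]
Take the scalar product with $b$. By the Cauchy--Schwarz inequality and \eqref{frame}, the square of the expression in braces is at most
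\[
C\Bigl(\sum_{j}W_{j}|x_{j}^{\top}b|\,|x_{j}^{\top}\Delta_{i}|^{2}\Bigr)^{2}\le C\delta^{2}\sum_{j}W_{j}|x_{j}^{\top}b|^{2}|x_{j}^{\top}\Delta_{i}|^{2}.
\]
Let $\Lambda$ be the supremum over unit $a$ of the first sum in the lemma. Then $\sum_{i}|\eps_{i}||x_{j}^{\top}\Delta_{i}|^{2}\le2\delta^{2}\Lambda$ for each $j$, so the second sum is at most $C\delta^{4}\Lambda$. Also $\sum_{i}|\eps_{i}|(b,w_{i}'x_{i})^{2}\le36\nu$. Hence $\Lambda\le72\nu+C\delta^{4}\Lambda$, and both claims follow.
\end{proof}

\begin{lemma}\label{Lconc}
For every unit $a\in\C^{p}$, every $k$ and $2\le\ell\le q$,
\[
\|(a,u_{k}-\E u_{k})\|_{L_\ell}\le C\sqrt\ell\,(1+\|T_{k}\|_{L_\ell}).
\]
\end{lemma}

\begin{proof}
Let $Z=(a,u_{k})$, and let $\E_Y$ integrate over the labels. Resampling $Y_{i}$ changes its value with probability $|\eps_{i}|$. So (T3), applied for fixed $w$, and Lemma~\ref{Lflip} give $\|Z-\E_{Y}Z\|_{L_\ell}\le C\sqrt\ell$.

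Now fix $Y$ and put $t_{i}=x_{i}^{\top}u_{k}$. Differentiating $H_{w'}(u_{k})=s_{k}$ in $w'$ gives
\[
dZ=\sum_{i}(b,r_{i}x_{i}\,dw_{i}'),\qquad r_{i}=\eps_{i}\Ind(i\le k)-W_{i}\{t_{i}+R_{i}(t_{i})\}.
\]
The squared norm of this gradient is $\sum_{i}|r_{i}|^{2}|x_{i}^{\top}b|^{2}\le C(\nu+T_{k}^{2})$. The projection $w\mapsto w'$ is $1$-Lipschitz. Each $w_{i}$ is a $C$-Lipschitz function of a standard normal variable, because the density of $\vartheta_{i}$ is bounded below. So (T2) gives $\|Z-\E_{w}Z\|_{L_\ell}\le C\sqrt\ell(1+\|T_{k}\|_{L_\ell})$. Finally, $Z-\E Z=(Z-\E_{w}Z)+\E_{w}(Z-\E_{Y}Z)$.
\end{proof}

\subsection{Bias and variance}

Define the events $G_{k}=\{\|M_{w}-I\|\le1/8,\ T_{k}\le\rho/2\}$.

\begin{lemma}\label{Lbias}
For $0\le k\le n$, it holds $\|\E u_{k}\|\le12k\delta\ex^{-q}$, $\|T_{k}\|_{L_q}\le\rho/(2\ex)$ and $\P(G_{k}^{c})\le2\ex^{-q}$.
\end{lemma}

\begin{proof}
The first bound implies the other two. Indeed, it gives $\|\E u_{k}\|\le1$. Since $n^{1/q}\le\ex$ and $\delta\sqrt q=\sqrt{c_1}$, Lemma~\ref{Lconc} yields
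\[
\|T_{k}\|_{L_q}\le\ex\max_{j}\|x_{j}^{\top}u_{k}\|_{L_q}\le C\sqrt{c_{1}}\,(1+\|T_{k}\|_{L_q}).
\]
As $T_{k}$ is bounded and $c_{1}$ is small, the second bound follows. Markov's inequality and \eqref{mb} give the third.

We prove the first bound by induction, starting from $u_{0}=0$. Fix all variables except $(w_{k},Y_{k})$. Let $\mathcal B$ be the event that $G_{k-1}$ holds for at least one value $w_{k}^{\circ}$ of $w_{k}$, and let $u^{\circ}$ be the corresponding value of $u_{k-1}$. The event $\mathcal B$ is independent of $(w_{k},Y_{k})$ and contains $G_{k-1}$.

On $\mathcal B$, every $w_k$ in the disc $|w_{k}|\le3$ gives $\|M_{w}-I\|\le1/8+2\delta^{2}\le1/4$, so $w'=w$. For $y\in[-1,1]$, let $u(w_{k},y)$ solve
\[
H_{w}(u)=s_{k-1}+w_{k}\,y\,x_{k}.
\]
The point $u^{\circ}$ satisfies this equation up to an error of norm $C\delta$. Hence $\|u(w_{k},y)-u^{\circ}\|\le C\delta$ and
\[
\max_{j}|x_{j}^{\top}u(w_{k},y)|\le\rho/2+C\delta^{2}<\rho .
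\]
The equation is holomorphic in $(w_{k},u)$ near each such solution. By the implicit function theorem, $u(\cdot,y)$ is holomorphic on the open disc, and it is continuous on the closed disc.

The point $u(0,y)$ does not depend on $y$. With $J$ and $t_{k}=x_k^\top u$ evaluated there,
\[
\partial_{w_{k}}u(0,y)=\bigl[y-W_{k}\{t_{k}+R_{k}(t_{k})\}\bigr]J^{-1}x_{k}.
\]
By \eqref{riesz}, the mean of $u(w_{k},y)$ over $w_{k}$ is affine in $y$. Since $u_{k}=u(w_{k},\eps_{k})$, $u_{k-1}=u(w_{k},0)$ and $\E\eps_{k}=0$, we obtain $\E(u_{k}-u_{k-1})\Ind_{\mathcal B}=0$. Therefore $\|\E u_{k}-\E u_{k-1}\|\le6\delta\,\P(G_{k-1}^{c})\le12\delta\ex^{-q}$.
\end{proof}

\begin{lemma}\label{Lvar}
For every unit $a\in\R^{p}$, it holds $\E(a,\E_{w}u_{n}-\F^{1/2}\xi)^{2}\le C\delta^{2}$.
\end{lemma}

\begin{proof}
By \eqref{mb}, $\|\E_{w}s_{n}-\F^{1/2}\xi\|\le6n\delta\ex^{-q}\le\delta$. Put $Z=(a,u_{n}-s_{n})$. Since $\E s_{n}=0$, Lemma~\ref{Lbias} gives $|\E Z|\le\delta$. It remains to bound $\Var(\E_{w}Z)$. By Jensen's inequality, (T3) with $\ell=2$, and Lemma~\ref{Lflip} with $k=n$,
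\[
\Var(\E_{w}Z)\le\E(Z-\E_{Y}Z)^{2}\le C\,\E\bigl\{\nu(\|b-a\|^{2}+\delta^{4})\bigr\}\le C\,\E\|b-a\|^{2}+C\delta^{2}.
\]
The last step uses $\|b-a\|\le3$ and \eqref{mb}. With $t_{j}=x_{j}^{\top}u_{n}$, the bound $\|\mathrm DR_{j}(t)\|\le C|t|$ and \eqref{frame} give
\[
\|b-a\|^{2}\le4\|(J-I)^{\dagger}a\|^{2}\le C\|(M_{w'}-I)a\|^{2}+C\sum_{j}W_{j}|t_{j}|^{2}(x_{j}^{\top}a)^{2}.
\]
We have $\E\|(M_{w}-I)a\|^{2}=8\sum_{j}W_{j}^{2}\|x_{j}\|^{2}(x_{j}^{\top}a)^{2}\le2\delta^{2}$, and replacing $w$ by $w'$ adds at most $\ex^{-q}$. Lemmas~\ref{Lconc} and \ref{Lbias} give $\E|t_{j}|^{2}\le C\delta^{2}$. Hence $\E\|b-a\|^{2}\le C\delta^{2}$.
\end{proof}

\subsection{Selection of the root}

The next lemma excludes admissible points far from $\upss$. Its reweighting step adapts an idea of \cite{Co}.

\begin{lemma}\label{Lsel}
For each $\ups\in\R^{p}$ there is a set of weights of $\P_{w}$-probability at least $0.19$ on which the following holds. If $z,z'$ are roots with $\|z-\upss\|_{\circ}\le\rho$ and $\|z'-\ups\|_{\circ}\le\rho$, then $z=z'$.
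\end{lemma}

\begin{proof}
Put $d_{i}=\Psi_{i}^{\top}(\ups-\upss)$ and $\bar W_{i}=\int_{0}^{1}\phi''(\Psi_{i}^{\top}\upss+td_{i})\,dt$. Let $v=\F^{1/2}(z'-z)$ and $y_{i}=x_{i}^{\top}v$, so that $|y_{i}-d_{i}|\le2\rho$. Subtract the two root equations and take the scalar product with $z'-z$. By \eqref{ratio},
\begin{equation}\label{mono}
\sum_{i}(\Re w_{i})\bar W_{i}|y_{i}|^{2}\le C\rho\sum_{i}\bar W_{i}|y_{i}|^{2}.
\end{equation}
Let $\mathcal J=\{i\colon|d_{i}|\le1\}$, $S=\sum_{i\notin\mathcal J}W_{i}$ and $E=\sum_{i\notin\mathcal J}\bar W_{i}d_{i}^{2}$. On $\mathcal J$ we have $\bar W_{i}/W_{i}\in[\ex^{-1},\ex]$. Off $\mathcal J$ we have $\bar W_{i}d_{i}^{2}\ge W_{i}|d_{i}|(1-\ex^{-|d_{i}|})\ge W_{i}/2$. Thus $S\le2E$.

\emph{Reweighting.} Put $\alpha=\delta^{2}/\rho$, and suppose first that $S>0$. Choose $\epsilon\in(0,1)$ with $\epsilon p\le\delta^{2}S$ and $\epsilon\sum_{i}W_{i}(|d_{i}|+1)^{2}\le S$. Then $\epsilon\|v\|^{2}\le S$. For $\beta\in(0,1]^{\mathcal J}$, let
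\[
A=\epsilon I+\sum_{i\in\mathcal J}\beta_{i}W_{i}x_{i}x_{i}^{\top},\qquad h_{i}=\beta_{i}W_{i}\,x_{i}^{\top}A^{-1}x_{i}.
\]
The function $\log\det A-\alpha\sum_{i}\log\beta_{i}$ attains its minimum, since it tends to infinity when some $\beta_i\to0$. At the minimum, $h_{i}\le\alpha$ for all $i\in\mathcal J$, with equality on $\mathcal J_{0}=\{i\colon\beta_{i}<1\}$. Since $A\le(1+\epsilon)I$, we have $h_{i}\ge(1-\epsilon)W_{i}\|x_{i}\|^{2}$ on $\mathcal J\setminus\mathcal J_{0}$. Also $\sum_{i\in\mathcal J}h_{i}\le p=\sum_{i=1}^nW_{i}\|x_{i}\|^{2}$. Therefore
\[
\alpha|\mathcal J_{0}|\le\epsilon p+\delta^{2}|\mathcal J_{0}|/4+\delta^{2}S,\qquad\text{and so}\qquad|\mathcal J_{0}|\le3\rho S .
\]
If $S=0$, take $\epsilon=0$, $\beta_{i}=1$, $A=I$ and $\mathcal J_{0}=\emptyset$. The same conclusions hold.

\emph{Two events.} By (T1) with $b=C\alpha$, with probability at least $0.99$,
\[
\Bigl\|\sum_{i\in\mathcal J}(\Re w_{i}-1)\beta_{i}\bar W_{i}\,A^{-1/2}x_{i}x_{i}^{\top}A^{-1/2}\Bigr\|\le\rho .
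\]
The variable $\sum_{i\notin\mathcal J}(\Re w_{i})\bar W_{i}d_{i}^{2}$ has mean $E$ and is at most $3E$. So it is at least $E/2$ with probability at least $1/5$. Both events hold with probability at least $0.19$, and neither depends on $z,z'$.

\emph{Conclusion.} On these events, put $E_{1}=\sum_{i\in\mathcal J}\bar W_{i}|y_{i}|^{2}$. Then $\bar v^{\top}Av\le\ex E_{1}+S$. Write $\Re w_i=1+\beta_i(\Re w_i-1)+(1-\beta_i)(\Re w_i-1)$. Since $\bar W_i|y_{i}|^2\le1$ on $\mathcal J$,
\[
\sum_{i\in\mathcal J}(\Re w_{i})\bar W_{i}|y_{i}|^{2}\ge E_{1}-\rho(\ex E_{1}+S)-4|\mathcal J_{0}| .
\]
Off $\mathcal J$ we have $\bigl||y_{i}|^{2}-d_{i}^{2}\bigr|\le C\rho d_{i}^{2}$. Now \eqref{mono} yields $(1-C\rho)E_{1}+(\frac12-C\rho)E\le0$. Hence $E=E_{1}=0$. So $\mathcal J$ contains all indices, all $y_{i}$ vanish, and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlogit}]
Let $\Omega=\{\P_{w}(G_{n})\ge0.95\}$. Lemma~\ref{Lbias} and Markov's inequality give $\P(\Omega^{c})\le40\ex^{-q}$. Fix data in $\Omega$.

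On $G_{n}$, the point $z_{w}=\upss+\F^{-1/2}u_{n}$ is a root with $\|z_{w}-\upss\|_{\circ}\le\rho/2$. So every rational point within $\rho/2$ of $\upss$ is admissible, and hence $\check\ups$ is admissible. Apply Lemma~\ref{Lsel} to $\ups=\check\ups$. As $0.19>0.05+0.05$, for some $w\in G_n$ the root $z_w$ is within $\rho$ of $\check\ups$. Thus $\|\check\ups-\upss\|_{\circ}\le2\rho$.

The $3\rho$-ball around $\check\ups$ therefore lies in the $5\rho$-ball around $\upss$. On $G_{n}$ it contains $z_{w}$, and it contains no other root because $H_{w}$ is injective. So $\tilde\ups_{w}=z_{w}$ on $G_{n}$. For all $w$, \eqref{frame} gives $\|\F^{1/2}(\tilde\ups_{w}-\upss)\|\le n$. It follows that on $\Omega$,
\[
\|\F^{1/2}(\hat\ups-\upss)-\Re\E_{w}u_{n}\|\le2n\,\P_{w}(G_{n}^{c}).
\]
The right-hand side has second moment at most $8n^{2}\ex^{-q}\le\delta^{2}$. By Lemma~\ref{Lvar},
\[
\E\bigl\{\langle a,\F^{1/2}(\hat\ups-\upss-\xi)\rangle^{2}\Ind_{\Omega}\bigr\}\le C\delta^{2}\|a\|^{2},\qquad a\in\R^{p}.
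\]
Summing over the rows $a$ of $Q\F^{-1/2}$ completes the proof.
\end{proof}

\section{Lower bounds}\label{Alow}

The three arguments adapt known techniques: the usual mixture for a quadratic functional, Nemirovski's bump functionals \cite{Ne}, and moment matching as in \cite{LNS}. In the first two, $S$ is sufficient, so total variation distances can be computed from its law.

\begin{proof}[Proof of Theorem~\ref{Tlow}(a)]
With $\tau=n^{-1/2}$, take the convex function
\[
\Phi(t,x)=\frac{t^{2}}2+\frac{x^{\top}x}{2(1-\tau t)},\qquad t<1/\tau .
\]
The equation $\nabla\Phi=(s_{0},y)$ has the solution $t=s_{0}-\tau\|y\|^{2}/2$, $x=(1-\tau t)y$. Take $s=(0,y)$ with $\|y\|^{2}\le\sqrt p$. Then $\tau\|\upss\|\le Cn^{-1/4}$. Direct differentiation gives $\|\nabla^{2}\Phi(\ups)-I\|\le C\tau\|\ups\|$ for complex $\ups$ with $\tau\|\ups\|\le1/2$. This proves the claims on $\F$ and $(\mathcal A)$.

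Write $S-s=(S_{0},\gamma)$. Differentiating the solution gives $\xi_{0}=S_{0}-\tau\langle y,\gamma\rangle$. Hence
\[
\hat t-t^{*}-\xi_{0}=(\hat t-S_{0})+\tau\|y\|^{2}/2+\tau\langle y,\gamma\rangle .
\]
Let $P_{0}$ correspond to $y=0$, and $P_{1}$ to $y$ uniform on $\{\pm p^{-1/4}\}^{p}$. Then $1+\chi^{2}(P_{1}\|P_{0})=\cosh^{p}(p^{-1/2})\le\ex^{1/2}$, so the total variation distance is at most $0.41$. Let $\mathcal E=\{|\hat t-S_{0}|\ge\tau\sqrt p/6\}$. Under $P_{0}$, the remainder is at least $\tau\sqrt p/6$ in absolute value on $\mathcal E$. Under $P_{1}$, the same is true on $\mathcal E^{c}\cap\{|\langle y,\gamma\rangle|\le\sqrt p/6\}$. Since $\Var\langle y,\gamma\rangle=\sqrt p$, the two probabilities add up to at least $0.59-36p^{-1/2}\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlow}(b)]
Let $\epsilon^{2}=1/200$ and $M=\lceil\ex^{p/100}\rceil$. Draw $2M$ independent points $x_{j}^{\pm}\sim\mathcal N(0,\epsilon^{2}I_{p})$, $j\le M$. Two given points are closer than $\epsilon\sqrt p$ with probability $\P(\chi_{p}^{2}<p/2)\le\ex^{-p/16}$. The mixtures $P_{\pm}=M^{-1}\sum_{j}\mathcal N(x_{j}^{\pm},I)$ satisfy
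\[
\E\,\chi^{2}\bigl(P_{\pm}\,\|\,\mathcal N(0,(1+\epsilon^{2})I)\bigr)=\{(1+\epsilon^{2})^{p}-1\}/M\le\ex^{-p/200}.
\]
So for large $p$ we can fix points which are $\epsilon\sqrt p$-separated and for which $P_{+},P_{-}$ have total variation distance at most $1/2$.

Let $\psi$ be smooth with $\psi(0)=1$ and $\psi=0$ on $[1/5,\infty)$. With $a=2c_{k}p^{k/2}n^{-(k-1)/2}$, put
\[
\Phi(t,x)=\frac{t^{2}+\|x\|^{2}}2+a\sqrt p\,\sin\Bigl(\frac{t}{\sqrt p}\Bigr)\sum_{j,\pm}\pm\,\psi\Bigl(\frac{\|x-x_{j}^{\pm}\|^{2}}{\epsilon^{2}p}\Bigr).
\]
The bumps have disjoint supports. For $2\le l\le k+1$, the $l$th derivative of the last term therefore has norm at most $C_{k}a\,p^{(1-l)/2}\le2C_{k}c_{k}n^{1-l/2}$. A small $c_{k}$ gives the required bounds on $\Phi$.

For $s=(0,x_{j}^{\pm})$, the minimizer is $\upss=(\mp t_{0},x_{j}^{\pm})$, where $t_{0}=a\cos(t_{0}/\sqrt p)$. Since $a\le2c_{k}\sqrt p$, we have $t_{0}\ge a/2$. An estimator with error below $a/2$ identifies the sign. But every test between $P_{+}$ and $P_{-}$ has an error probability of at least $1/4$.
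\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlowlogit}]
Let $h=1/(4T+4)$ and $\theta_{k}=1/2+kh$ for $0\le k\le T+1$. Let $\pi_{0}$ and $\pi_{1}$ give mass $2^{-T}\binom{T+1}{k}$ to $\theta_{k}$, for even and odd $k$ respectively. These two laws have the same moments up to order $T$. Draw the $p$ success probabilities independently from $\pi_{0}$, or independently from $\pi_{1}$. The probability of any outcome in a group of $T$ labels is a polynomial of degree $T$ in the success probability. So the data have the same law in both cases.

Let $g(\theta)=\log\{\theta/(1-\theta)\}$. For even $T$,
\[
g^{(T+1)}(\theta)=T!\,\{\theta^{-T-1}+(1-\theta)^{-T-1}\}\ge T!\,2^{T+2}.
\]
By the mean value theorem for finite differences, the two prior means of $Q\upss$ differ by
\[
\Delta\ge4\,T!\,h^{T+1}\ge\frac{4}{(T+1)(4\ex)^{T+1}}\ge\ex^{-4T}\ge p^{-1/4}.
\]
For one of the priors, $\hat t$ is at distance at least $\Delta/2$ from the prior mean with probability at least $1/2$. Under each prior, $\Var(Q\upss)\le1/p$. Hence $|\hat t-Q\upss|\ge\Delta/4$ with probability at least $1/2-16p^{-1/2}$. This exceeds $1/4$, because $p\ge\ex^{32}$.
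\end{proof}

\end{document}
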